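# Learning a $Q$-matrix without completeness: exact conditions and their limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Xu and Ying proved that the $Q$-matrix of the DINA model can be learned from responses if it is complete, every attribute is measured twice, and the guessing probabilities are known. We replace the first two assumptions by a counting condition that is necessary and sufficient for every $Q$-matrix and can be checked in polynomial time. For unknown guessing probabilities, we give a necessary and a sufficient row-deletion condition that differ by a factor of two, and we show that neither constant can be improved. We also give an exact criterion for complete matrices whose columns remain distinct when the identity block is removed. Without this distinctness, deciding identifiability is coNP-hard.

## 1. Introduction

In a cognitive diagnosis model, a binary matrix $Q$ records which of $k$ attributes are required by each of $m$ items. Liu, Xu and Ying [12] asked when the responses determine $Q$ under the DINA model [9]. Their most general result, Theorem 4.2, takes the guessing probabilities as known and the slipping probabilities as unknown. It assumes that $Q$ is complete, meaning that it contains a $k\times k$ identity submatrix, and that every attribute is required by at least two items. Their Remark 4.2 raises the case of unknown guessing.

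Chen, Liu, Xu and Ying [3] gave sufficient conditions for that case. Gu and Xu [6] then characterized the *joint* identifiability of $Q$, the item parameters and the attribute distribution. It holds exactly when $Q$ is complete, every attribute has at least three items, and the columns are distinct outside the identity block. Recently, Lin and Xu [11] characterized identifiability in noiseless Boolean factor models and gave sufficient two-block conditions for the DINA model, in both cases without completeness. They also observed that the conditions of [6] can be stronger than is needed for $Q$ alone. In knowledge space theory, which is linked to these models in [8], Spoto and Stefanutti [13] showed that different skill maps can be empirically indistinguishable.

This paper studies the identifiability of $Q$ itself in the presence of noise, at all parameter values. There are three contributions.

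* In the setting of [12], we solve the problem for every matrix. Identifiability is equivalent to a strict form of Hall's marriage condition (Theorem 3.1).
* With guessing unknown, we prove an inequality between any two DINA representations of one distribution (Theorem 4.1). It gives a necessary and a sufficient condition for arbitrary $Q$, each with the optimal constant (Theorem 4.2).
* For complete matrices with guessing unknown, we give an exact criterion under the distinctness condition of [6] (Theorem 4.4). Without distinctness the problem is coNP-hard (Theorem 4.5). Thus Theorem 3.1 has no polynomial-time analogue for unknown guessing unless P = NP.

Section 2 sets up the model. Sections 3 and 4 treat known and unknown guessing, and Section 5 discusses what remains. The proofs are in Section 6, except for two propositions proved in the Appendix.

## 2. Model specifications and basic results

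### 2.1. The model

Write $[m]=\{1,\dots,m\}$. As in [12], $Q$-matrices have no zero rows. The true matrix $Q$ has $k\ge2$ columns, since there is only one matrix when $k=1$. We identify column $l$ with the set $C_l=\{i:Q_{il}=1\}$. We write $Q\sim Q'$ if the two matrices agree up to the order of their columns.

A subject has a profile $\mathbf A\in\{0,1\}^k$ with distribution $\mathbf p$. All entries of $\mathbf p$ are positive, which is condition C4 of [12]. The subject's *failure set* is the set of items for which some required attribute is missing:
$$V=\bigcup_{l:\,A^l=0}C_l .$$
Given $\mathbf A$, the responses $R^1,\dots,R^m$ are independent Bernoulli variables with means
$$\theta_i=\begin{cases}g_i,& i\in V,\\ c_i,& i\notin V.\end{cases}$$
Here $g_i$ is the guessing probability and $1-c_i$ is the slipping probability. When $g$ is known we assume only that $c_i\ne g_i$. When $g$ is unknown we make the usual assumption $c_i>g_i$. We call $(Q,c,g,\mathbf p)$ a *representation* of the response distribution.

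We keep the names used in [12] for its two structural conditions.

* **C1.** $Q$ is complete.
* **C5.** Every column contains at least two items.

### 2.2. Failure sets

Let $\mathcal U(Q)$ be the family of all unions of columns, including $\emptyset$. The responses depend on $\mathbf p$ only through the distribution $\mu$ of $V$. Its values are the class proportions studied in [5]. As $\mathbf p$ varies, $\mu$ ranges over all distributions with support exactly $\mathcal U(Q)$. For complete $Q$, the distribution $\mu$ determines $\mathbf p$.

A nonempty member of $\mathcal U(Q)$ is *irreducible* if it is not a union of strictly smaller members. The irreducible members generate $\mathcal U(Q)$ by unions, and every generating family contains them. Let $r(Q)\le k$ be their number. We call $Q$ *irredundant* if $r(Q)=k$.

The *own items* of attribute $l$ are
$$O_l=C_l\setminus\bigcup\{C_h:\ h\ne l,\ C_h\subseteq C_l\}.$$
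Thus $Q$ is irredundant exactly when every $O_l$ is nonempty. If no column contains another, then $O_l=C_l$.

For $D\subseteq[m]$, let $Q_{-D}$ be $Q$ with the rows in $D$ deleted. Then $r(Q_{-D})\le r(Q)$, where $r(Q_{-[m]})=0$.

### 2.3. Identifiability and estimation

**Definition 2.1.** $Q$ is *identifiable* if $Q'\sim Q$ whenever $(Q,c,g,\mathbf p)$ and $(Q',c',g',\mathbf p')$ represent the same distribution and $Q'$ has $k'\le k$ columns. When guessing is known, $g$ is fixed and $g'=g$.

No structural condition is imposed on $Q'$. Requiring $k'=k$ gives the same notion. Indeed, a narrower $Q'$ can be padded with zero columns or with repeated columns, and at most one of the two results is equivalent to $Q$.

Suppose that $N$ independent subjects are observed. Let $\alpha_S$ be the proportion who respond positively to all items in $S$. Define
$$L_N(Q')=\min\ \max_{S\subseteq[m]}\Big|\alpha_S-\mathbb E\prod_{i\in S}\theta_i'\Big|,$$
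where the minimum is over representations with matrix $Q'$ in which all $p'_{\mathbf A}$ and all $|c_i'-g_i'|$ are at least $1/\log N$. Among matrices with at most $m$ columns and $L_N(Q')\le N^{-1/3}$, let $\hat Q$ be one with the fewest columns. This modifies the minimum-distance estimator of [12], and it does not use $k$.

**Proposition 2.2.** *With guessing known or unknown, if $Q$ is identifiable, then $P(\hat Q\sim Q)\to1$ at every parameter value. If $Q$ is not identifiable, no estimator is consistent at all representations with at most $k$ attributes.*

## 3. DINA model with known guessing parameters

The following condition replaces C1 and C5.

* **H.** $\big|\bigcup_{l\in L}O_l\big|>|L|$ for every nonempty set $L$ of attributes.

**Theorem 3.1.** *Suppose that $g$ is known. Then $Q$ is identifiable if and only if H holds, and in that case $c$ and $\mu$ are also determined by the response distribution. If C5 holds and H fails, a competing matrix exists at every parameter value with all $c_i\in(0,1)$.*

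**Remark 3.1.** By Hall's theorem [7], H holds exactly when, for each $l$, the list $O_1,\dots,O_k,O_l$ has distinct representatives. It can therefore be checked with $k$ bipartite matchings.

**Remark 3.2.** C1 and C5 imply H. Under C1 we have $O_l=C_l$, and the union over $L$ contains $|L|$ rows of the identity block. Under C5 it also contains a row outside that block.

**Example 3.1.** Consider a test with one item for each pair of attributes, where $k\ge3$. No item measures a single attribute. Any $t$ attributes are involved in $t(2k-t-1)/2\ge t(k-1)/2$ items. Hence H holds for $k\geq4$. It fails for $k=3$.

The minimization in [12] also admits competitors whose proportions $p'_{\mathbf A}$ may vanish. That version has an exact answer too.

**Corollary 3.2.** *Suppose that $g$ is known, and allow zero entries in $\mathbf p'$ in Definition 2.1. Then $Q$ is identifiable if and only if C5 holds and every $Q'$ with at most $k$ columns and $\mathcal U(Q')\supseteq\mathcal U(Q)$ satisfies $Q'\sim Q$. The second requirement follows from C1.*

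The second requirement is the corresponding form of noiseless identifiability, a problem studied in [11]. So unknown slipping costs exactly C5.

Under C5, no search over matrices is needed. Let $\hat{\mathbb E}$ denote the sample average, and put
$$\hat c_i=g_i+\frac{\hat{\mathbb E}\prod_j(R^j-g_j)}{\hat{\mathbb E}\prod_{j\ne i}(R^j-g_j)},\qquad
\hat\mu(V)=\hat{\mathbb E}\prod_{i\in V}\frac{\hat c_i-R^i}{\hat c_i-g_i}\prod_{i\notin V}\frac{R^i-g_i}{\hat c_i-g_i}.$$
The first formula is the moment estimator of [12], applied with all the other items.

**Proposition 3.3.** *If $Q$ is irredundant and satisfies C5, then $\hat c$ and $\hat\mu$ are $\sqrt N$-consistent. With probability tending to one, $\{V:\hat\mu(V)>N^{-1/3}\}=\mathcal U(Q)$, and the irreducible members of this family are the columns of $Q$.*

This does not conflict with Theorem 3.1. When H fails for such a $Q$, the competing matrices violate C5.

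## 4. Extension to unknown guessing probabilities

In this section both $c$ and $g$ are unknown.

### 4.1. Arbitrary matrices

The first result limits how far two representations can differ. It plays a role like that of Kruskal's inequality for tensor decompositions [10].

**Theorem 4.1.** *Let $(Q,c,g,\mathbf p)$ and $(Q',c',g',\mathbf p')$ represent the same distribution, with any numbers $k$ and $k'$ of attributes. Let $M=\{i:(c_i,g_i)\ne(c_i',g_i')\}$. Then*
$$k+k'\ \ge\ 2\,r(Q_{-M})+|M|.$$

Let $\delta(D)=k-r(Q_{-D})$ be the number of attributes lost by deleting the items in $D$.

**Theorem 4.2.**

*(a) If $|D|>2\delta(D)$ for all nonempty $D\subseteq[m]$, then $Q$ is identifiable, and $c$, $g$ and $\mu$ are determined.*

*(b) If $Q$ is identifiable, then $|D|>\delta(D)$ for all nonempty $D$.*

*(c) Part (a) is false with $|D|\ge2\delta(D)$. Part (b) is false with $|D|>\lambda\delta(D)$, for any $\lambda>1$.*

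Part (a) gives a Boolean counterpart of the Anderson–Rubin row-deletion condition [1]. The *Boolean rank* of a matrix is the least number of sets from which all its columns can be formed by unions.

**Corollary 4.3.** *Suppose that after any one row of $Q$ is deleted, there remain two disjoint sets of rows, each of Boolean rank $k$. Then the conclusion of Theorem 4.2(a) holds.*

**Example 4.1.** The test of Example 3.1 satisfies (a) when $k\ge6$. Regard the items outside $D$ as the edges of a graph on the attributes. A nonempty column lies inside another only if its vertex is a leaf attached to the other vertex. It follows that $\delta(D)$ is the number $t$ of components that are stars, counting isolated vertices and isolated edges.

Suppose that $t\geq1$ and these components have $s\ge t$ vertices in total. They retain $s-t$ edges, so
$$|D|\ge s(k-1)/2-(s-t)\ge t(k-1)/2>2t .$$
Thus $Q$, $c$ and $g$ are identifiable, although no row is repeated and no item measures a single attribute.

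### 4.2. Complete matrices

For complete $Q$, let $Q^*$ be the matrix left after one identity block is removed. Consider the following condition.

* **R.** Every attribute is required either by at least three items, or by exactly two items that require no other attribute.

**Theorem 4.4.** *Let $Q$ be complete. Condition R is necessary for identifiability. If the columns of $Q^*$ are distinct, it is also sufficient.*

In particular, C1 and C5 do not suffice when guessing is unknown. The addition–multiplication example of [12] violates R. The next theorem shows that the distinctness assumption marks a real change in difficulty.

**Theorem 4.5.** *Deciding whether $Q$ is identifiable is coNP-hard, even for complete matrices in which every attribute is required by at least three items.*

## 5. Discussion

With guessing known, Theorem 3.1 and Corollary 3.2 settle the identifiability question of [12] for all matrices. Propositions 2.2 and 3.3 also remove the need to know $k$.

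With guessing unknown, we have not classified every matrix. Theorem 4.2 leaves a range between its two thresholds, and Theorem 4.4 resolves only part of it. We do not claim that our sufficient conditions contain those of [11]. Theorem 4.5 shows that no full classification can be checked in polynomial time unless P = NP. By contrast, the joint criterion of [6] is checked by inspection.

Our estimators use moments of all orders. Their behavior as $m$ and $k$ grow is not studied here.

## 6. Proofs of the theorems

### 6.1. Preliminary lemmas and propositions

When $g$ is known, $\mathbb ER^i-g_i=(c_i-g_i)P(i\notin V)$ determines the sign of $c_i-g_i$. Replacing $R^i$ by $1-R^i$ where necessary, we assume throughout that $c_i>g_i$ and $c_i'>g_i'$.

Primes refer to a second representation. An item is *unmoved* if $(c_i,g_i)=(c_i',g_i')$. A polynomial is *multi-affine* if it has degree at most one in each variable.

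The first lemma restates the $T$-matrix transformation of [12, 15]. Its one-item cases correspond to the forward and backward transformations of knowledge space theory [13, 14].

**Lemma 6.1.** *Two representations give the same distribution if and only if*
$$\mathbb Ef(\theta)=\mathbb Ef(\theta')\quad\text{for all multi-affine }f.\tag{6.1}$$
*Given $\mu,c,g,c',g'$, exactly one signed measure $\mu'$ on the subsets of $[m]$ satisfies (6.1), namely*
$$\mu'(V')=\mathbb E\prod_{i\in V'}\kappa_i\prod_{i\notin V'}(1-\kappa_i),\qquad \kappa_i=\frac{c_i'-\theta_i}{c_i'-g_i'}.\tag{6.2}$$

*Proof.* The response probabilities are the expectations of the polynomials $\prod_i\theta_i^{x_i}(1-\theta_i)^{1-x_i}$, $x\in\{0,1\}^m$. These form a basis of the multi-affine polynomials. The products in (6.2) form another basis. Evaluated at $\theta'$, they are the indicators of the possible failure sets. ∎

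If $\mu'$ in (6.2) is nonnegative with support $\mathcal U(Q')$, we obtain a representation with matrix $Q'$.

In the next two lemmas, both representations give the same distribution. Put
$$G=\{i:g_i'<g_i\},\qquad G'=\{i:g_i<g_i'\}.$$
To *reweight by* $S\subseteq[m]$ means to multiply $\mu$ by $w(\theta)$ and $\mu'$ by $w(\theta')$ and then normalize, where
$$w(t)=\prod_{j\in S}\big(t_j-\min(g_j,g_j')\big).$$

**Lemma 6.2.** *Reweighting by $S$ gives probability distributions with supports*
$$\{V\in\mathcal U(Q):V\cap S\subseteq G\},\qquad\{V'\in\mathcal U(Q'):V'\cap S\subseteq G'\}.$$
*They satisfy (6.1) for polynomials not involving $S$. If $Z$ is a set of unmoved items disjoint from $S$, then $V\cap Z$ and $V'\cap Z$ have the same distribution. After conditioning on a common value of these sets, (6.1) holds for polynomials not involving $S\cup Z$.*

*Proof.* The weights are nonnegative, and they are positive exactly on the stated families. Both families contain $\emptyset$. Apply (6.1) to $w$ and to $wf$. For the last two claims, the events $V\cap Z=z$ and $V'\cap Z=z$ have the same multi-affine indicator polynomial. ∎

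**Lemma 6.3.** *For every item $j$, we have $g_j'<c_j$ and $g_j<c_j'$. Suppose that $i\notin S$ and that every column of $Q'$ containing $i$ meets $S$. Then, for every $Y$ disjoint from $S\cup\{i\}$,*
$$\mathbb E\Big[(c_i'-\theta_i)\prod_{j\in S}(\theta_j-g_j')\ \mathbf 1\{V\setminus(S\cup\{i\})=Y\}\Big]=0.\tag{6.3}$$

*Proof.* Both $\emptyset$ and $[m]$ are failure sets, so $\mathbb ER^j$ lies in $(g_j,c_j)\cap(g_j',c_j')$. This gives the inequalities.

The product in (6.3) vanishes at $\theta'$, because either $i\notin V'$ or $V'$ meets $S$. The indicator is a multi-affine function of the other coordinates of $\theta$. Now apply (6.1). ∎

For $B\subseteq[m]$, write $\mathcal U_B(Q)=\{V\cup S:V\in\mathcal U(Q),\ S\subseteq B\}$.

**Proposition 6.4.** *Let $g'=g$.*

*(a) If $c_i'>c_i$ on $B$ and $c_i'=c_i$ elsewhere, then (6.2) is a probability distribution with support $\mathcal U_B(Q)$.*

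*(b) Under C5, every representation of the same distribution has $c_i'\ge c_i$ for all $i$, even if $\mathbf p'$ may have zero entries.*

*(c) If $Q$ is irredundant and satisfies C5, the number of irreducible members of $\mathcal U_B(Q)$ is*
$$k+|B|-\#\{l:O_l\subseteq B\}.\tag{6.4}$$

*Proof.* (a) In (6.2), $\kappa_i=1$ for $i\in V$, and $0<\kappa_i<1$ for $i\in B\setminus V$. Otherwise $\kappa_i=0$.

(b) Let $w(t)=\prod_{j\ne i}(t_j-g_j)$, which is nonnegative in both representations. By C5, $\{i\}\notin\mathcal U(Q)$. So $w(\theta)>0$ exactly when $V=\emptyset$. Hence
$$c_i=\frac{\mathbb E[\theta_iw(\theta)]}{\mathbb Ew(\theta)}=\frac{\mathbb E[\theta_i'w(\theta')]}{\mathbb Ew(\theta')}\le c_i'.$$

(c) The family is generated by the columns and the singletons of $B$. The singletons are irreducible, and by C5 none is a column. The generators strictly inside $C_l$ are the smaller columns and the singletons of $B\cap C_l$. They cover $C_l$ exactly when $O_l\subseteq B$. ∎

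The next two propositions are proved in the Appendix. In both, guessing is unknown.

**Proposition 6.5.** *If $Q$ is complete, satisfies R, and has distinct columns in $Q^*$, then $Q$ is identifiable.*

For the second, let $\Omega$ be a finite set. Let $\mathcal G$ and $\mathcal T$ be disjoint families of nonempty subsets of $\Omega$, called *generators* and *targets*. Assume that the generators cover $\Omega$, and that the only strict inclusions in $\mathcal G\cup\mathcal T$ are of a generator in a target. Define $Q(\mathcal G,\mathcal T)$ as follows.

* There is one attribute for each generator and there are two for each target, so $k=|\mathcal G|+2|\mathcal T|$. Write $\Omega_l$ for the set associated with attribute $l$.
* Each attribute $l$ has a *marker* item, also denoted $l$, that requires only $l$.
* Each $\omega\in\Omega$ has $2k+1$ identical items, its *copies*. They require the attributes $l$ with $\omega\in\Omega_l$.

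**Proposition 6.6.** *$Q(\mathcal G,\mathcal T)$ fails to be identifiable if and only if there are $W\subseteq\mathcal G$ and a nonempty $T\subseteq\mathcal T$, with $|W|\le|T|$, such that each member of $T$ is a union of members of $W$.*

### 6.2. Proofs of the main results

**Proof of Theorem 3.1.** Assume H. Every $O_l$ has at least two elements, so $Q$ is irredundant and satisfies C5. By Proposition 6.4, a second representation has $\mathcal U(Q')=\mathcal U_B(Q)$, where $B=\{i:c_i'>c_i\}$.

If $B\ne\emptyset$, condition H gives $\#\{l:O_l\subseteq B\}<|B|$. Then (6.4) gives $k'>k$, which is excluded. So $c'=c$, and $\mu'=\mu$ by (6.2). All $k$ irreducible members of $\mathcal U(Q)$ must be columns of $Q'$. Hence $Q'\sim Q$.

Now suppose that H fails. There are three cases.

*Case 1: $Q$ is not irredundant.* Deleting a redundant column preserves $\mathcal U(Q)$. This gives a competitor at every parameter value.

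*Case 2: $Q$ is irredundant and satisfies C5.* Let $L$ violate H, and put $B=\bigcup_{l\in L}O_l\neq\emptyset$. Given any representation with all $c_i<1$, raise $c_i$ on $B$. By Proposition 6.4, the new support has at most $k$ irreducible members. These are the columns of a competitor $Q'$. Since $Q'$ has a singleton column, $Q'\nsim Q$.

*Case 3: $Q$ is irredundant and has a singleton column, say $C_1=\{i\}$.* Form $Q'$ by replacing $C_1$ with $C_2\cup\{i\}$. Then $\{i\}\notin\mathcal U(Q')$, while $\mathcal U_{\{i\}}(Q')=\mathcal U(Q)$. Start with a representation with matrix $Q'$ and $c_i'<1$, and raise $c_i'$. Proposition 6.4(a) gives a representation of the same distribution with matrix $Q$.

Cases 1 and 2 also prove the last assertion of the theorem. ∎

**Proof of Corollary 3.2.** Under C5, Proposition 6.4 gives $\mathcal U(Q)\subseteq\operatorname{supp}\mu'\subseteq\mathcal U(Q')$. This proves sufficiency. C5 is necessary by Theorem 3.1. The second requirement is necessary because we may take $c'=c$ and $\mu'=\mu$ whenever $\mathcal U(Q')\supseteq\mathcal U(Q)$.

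Finally, let $Q$ be complete and $\mathcal U(Q')\supseteq\mathcal U(Q)$. On the rows of the identity block, the columns of $Q'$ generate all $k$ singletons. So $Q'$ has an identity block on those rows, up to column order. The only union of its columns that meets this block in the $l$th row alone is its $l$th column. That column therefore equals $C_l$. ∎

**Proof of Proposition 3.3.** By C5, the population values of the numerator and denominator in $\hat c_i$ are
$$\mu(\emptyset)\prod_j(c_j-g_j)\quad\text{and}\quad\mu(\emptyset)\prod_{j\ne i}(c_j-g_j)\ne0 .$$
Their ratio is $c_i-g_i$. By conditional independence, the population value of $\hat\mu(V)$ is then $\mu(V)$. Both estimators are smooth functions of sample moments near their limits, so their errors are $O_P(N^{-1/2})$. The remaining claims follow. ∎

**Proof of Theorem 4.1.** Let $Z=[m]\setminus M$. The set $M$ is the disjoint union of $G$, $G'$ and
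$$K=\{i:g_i=g_i',\ c_i'<c_i\},\qquad K'=\{i:g_i=g_i',\ c_i<c_i'\}.$$
Lemma 6.2 with $S=\emptyset$ gives $\mathcal U(Q_{-M})=\mathcal U(Q'_{-M})$. Put $r=r(Q_{-M})$.

Choose an inclusion-minimal $G_1\subseteq G$ that meets every column of $Q'$ meeting $G$. Put $G_2=G\setminus G_1$. Define $G_1'$ and $G_2'$ in the same way, with the representations exchanged.

*Step 1: at least $r$ columns of $Q'$ avoid $G$ and meet $Z$.* Reweight by $G$. The support of $V$ is unchanged, while $V'$ ranges over unions of columns avoiding $G$. The intersections of these columns with $Z$ therefore generate $\mathcal U(Q_{-M})$. They must include its $r$ irreducible members.

*Step 2: at least $|G_1|$ columns of $Q'$ meet $G$.* By minimality, each $j\in G_1$ belongs to a column that meets $G_1$ only in $j$.

*Step 3: for each $i\in G_2$, some column $C$ of $Q$ has $C\setminus G_1=\{i\}$.* Reweight by $G_1$. The support of $V$ is again unchanged. The set $V'$ avoids $G_1$, hence all of $G$, so $\theta_i'=c_i'$. Under the reweighted distribution,
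$$\mathbb E[(\theta_i-c_i')f(\theta)]=0$$
for every multi-affine $f$ not involving $G_1\cup\{i\}$. Taking $f=1$ gives $c_i'=\mathbb E\theta_i<c_i$.

Next take $f(\theta)=\prod_{j\notin G_1\cup\{i\}}(\theta_j-g_j)$. This is nonnegative, and it is positive exactly when $V\subseteq G_1\cup\{i\}$. If no such $V$ contained $i$, the expectation would be positive. So one does, and it contains the required column.

*Step 4: for each $i\in K$, some column $C$ of $Q$ has $C\setminus G=\{i\}$.* Reweight by $[m]\setminus(G\cup\{i\})$. Then $V\subseteq G\cup\{i\}$, and $\mathbb E\theta_i=\mathbb E\theta_i'\le c_i'<c_i$. Thus some such $V$ contains $i$, and it contains the required column.

Steps 3 and 4 give $|G_2|+|K|$ distinct columns of $Q$ that avoid both $G'$ and $Z$. With the representations exchanged, Step 1 gives $r$ columns of $Q$ that avoid $G'$ and meet $Z$, and Step 2 gives $|G_1'|$ columns that meet $G'$. These three classes are disjoint. Therefore, using symmetry once more,
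$$k\ge r+|G_1'|+|G_2|+|K|,\qquad k'\ge r+|G_1|+|G_2'|+|K'|.$$
Adding the two inequalities proves the theorem. ∎

**Proof of Theorem 4.4.** Sufficiency is Proposition 6.5. For necessity, a singleton column is excluded by the proof of Theorem 3.1.

The remaining case is $C_l=\{i,j\}$, where item $i$ requires only $l$ and item $j$ also requires a nonempty set $\Lambda$ of other attributes. Take
$$(g_i,c_i)=(0.1,0.9),\qquad(g_j,c_j)=(0.3,0.7).$$
Give the attributes other than $l$ any positive distribution. Conditionally on them, let $A^l=1$ with probability $1/2$ if all of $\Lambda$ is mastered, and with probability $1/4$ otherwise.

Given the other attributes, $R^i$ and $R^j$ have the same mean: $0.5$ in the first case and $0.3$ in the second. Two binary variables with equal means are exchangeable. The pair is also conditionally independent of the other responses, which do not involve $A^l$. Hence the response distribution is invariant under exchanging items $i$ and $j$.

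The matrix with these two rows exchanged therefore represents the same distribution. It is not equivalent to $Q$, because the two rows have different sums. ∎

**Proof of Theorem 4.2.** (a) Taking $|D|=1$ gives $r(Q_{-D})=k$, so $Q$ is irredundant. For a second representation with $k'\le k$, Theorem 4.1 gives $|M|\le2\delta(M)$. Hence $M=\emptyset$. Then $\mu'=\mu$, and so $Q'\sim Q$.

(b) An identifiable $Q$ has no singleton column, by the proof of Theorem 3.1. Suppose that $0<|D|\le\delta(D)$. Take $0<g_i<c_i<1$, and enlarge the interval $[g_i,c_i]$ at both ends for each $i\in D$. In (6.2) we then have $0<\kappa_i<1$ on $D$. So $\mu'$ is a probability distribution with support
$$\{(V\setminus D)\cup S:\ V\in\mathcal U(Q),\ S\subseteq D\}.$$
This family is generated by $r(Q_{-D})+|D|\le k$ sets and contains a singleton. It gives a competitor $Q'\nsim Q$.

(c) The matrix with rows $(1,0),(1,1),(0,1),(0,1)$ is not identifiable, by Theorem 4.4. It has $\delta(D)=0$ for $|D|=1$, $\delta(D)\le1$ for $|D|\in\{2,3\}$, and $\delta(D)=2$ for $|D|=4$. Thus $|D|\ge2\delta(D)$ for all $D$.

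For the other bound, let $Q$ be complete, and let the columns of $Q^*$ be all vectors in $\{0,1\}^n$ with at least two ones, where $n\geq 3$. Then $k=2^n-n-1$, and $Q$ is identifiable by Theorem 4.4. For $D=[m]$ we have $|D|/\delta(D)=1+n/k$, which tends to $1$. ∎

**Proof of Corollary 4.3.** Boolean rank is at most $r$, and deleting rows cannot increase it. Deleting one row lowers it by at most one, since a singleton generator restores that row.

Given a nonempty $D$, choose $i\in D$ and two sets of rows as in the hypothesis, both avoiding $i$. One of them contains at most $(|D|-1)/2$ rows of $D$. Hence $r(Q_{-D})\ge k-(|D|-1)/2$, and Theorem 4.2(a) applies. ∎

**Proof of Theorem 4.5.** We use Exact Cover by 3-Sets, which is NP-complete [4]. Given a set $X$ of size $3q$ and a family of triples in $X$, it asks whether $q$ of the triples cover $X$. We may assume that the triples are distinct and together cover $X$.

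Let $\Gamma$ be the complete bipartite graph with parts of sizes $2$ and $q+2$, on vertices outside $X$. It has $q$ more edges than vertices. Let $\Omega$ consist of $X$ and these vertices. The generators are the triples and the singletons of vertices. The targets are the sets $X\cup e$, where $e$ is an edge. The matrix $Q(\mathcal G,\mathcal T)$ has polynomial size, is complete, and has at least three items per attribute.

If an exact cover exists, let $W$ consist of its triples and all the singletons, and let $T=\mathcal T$. Then $|W|=|T|=2q+4$, and the condition of Proposition 6.6 holds.

Conversely, let $(W,T)$ satisfy that condition, and suppose the edges in $T$ have $v$ endpoints in total. Since $\Gamma$ is connected, its remaining vertices can be attached one at a time by new edges. Hence $|T|-v\le q$. The family $W$ contains those $v$ singletons and also triples covering $X$. There are at most $|W|-v\le q$ such triples.

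Thus the matrix is identifiable exactly when no exact cover exists. ∎

**Proof of Proposition 2.2.** The second claim is immediate from Definition 2.1. For the first, Theorem 3.1 or Theorem 4.2(b) gives $k<m$. The proportions $\alpha_S$ have errors $O_P(N^{-1/2})$, and the true parameters are feasible for large $N$. So $L_N(Q)\le N^{-1/3}$ with probability tending to one.

Fix $Q'\nsim Q$ with $k'\le k$. Let $d(\eta)$ be the minimum defining $L_N(Q')$, with population moments in place of $\alpha_S$ and with $\eta$ in place of $1/\log N$. For small $\eta>0$, compactness and identifiability give $d(\eta)>0$.

The function $d$ is semialgebraic by the Tarski–Seidenberg theorem. A semialgebraic function of one variable has at most polynomial growth at infinity [2, Section 2.6]. Applying this to $x\mapsto1/d(1/x)$ gives $d(\eta)\ge\eta^\gamma$ for some $\gamma$ and all small $\eta$. Therefore
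$$L_N(Q')\ge(\log N)^{-\gamma}-O_P(N^{-1/2}),$$
which exceeds $N^{-1/3}$ with probability tending to one. There are finitely many such $Q'$. ∎

## Appendix: Technical proofs

**Proof of Proposition 6.5.** Let $I=\{1,\dots,k\}$ index the identity block, and let $J=[m]\setminus I$. The sets $J_l=C_l\cap J$ are distinct and nonempty. Attribute $l$ is missing exactly when $l\in V$. Consider a second representation with $k'\le k$. As in [6], we begin by showing that $Q'$ is triangular on $I$.

*Step 1: the columns of $Q'$.* Fix $l$, and let $S=\{h\in I:J_h\not\subseteq J_l\}$. Suppose that every column of $Q'$ containing $l$ meets $S$. Apply (6.3) with $i=l$ and $Y=J_l$. The only failure set in the event is $C_l$, and its contribution is positive by Lemma 6.3. This is a contradiction.

So $Q'$ has a column $C_l'\ni l$ such that $J_h\subseteq J_l$ for all $h\in C_l'\cap I$. If $C_l'=C_h'$, then $J_l=J_h$, and hence $l=h$. Thus $C_1',\dots,C_k'$ are all the columns of $Q'$, and each meets $I$.

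Call $l$ *doubled* if $C_l=\{l,l^*\}$, and *ordinary* otherwise. Let $I^0$ be the set of ordinary attributes, and put $J^0=\bigcup_{l\in I^0}J_l$.

For doubled $l$, condition R makes $J_l$ disjoint from every other $J_h$. So $C_l'\cap I=\{l\}$, and $l$ lies in no other column of $Q'$. We may repeat the argument with $l^*$ in the identity block in place of $l$. It shows that $l^*$ lies in exactly one column of $Q'$, and that this column avoids $I\setminus\{l\}$. That column is $C_l'$.

*Step 2: some item parameters agree.* For $j\in J^0$, apply (6.3) with $i=j$, $S=I$ and $Y=\emptyset$. No $J_h$ is contained in $\{j\}$, so only $V=\emptyset$ contributes. Hence $c_j'=c_j$.

We prove $g_l'=g_l$ for ordinary $l$ by induction on $|J_l|$. Choose $j\in J_l$, and apply (6.3) with $i=j$, $S=I$ and $Y=J_l\setminus\{j\}$. Terms with $j\notin V$ vanish because $c_j'=c_j$.

In the other terms $V\cap J=J_l$. Any $h\in V\cap I$ other than $l$ is then ordinary and has $J_h\subsetneq J_l$. By induction, such an $h$ gives the factor $g_h-g_h'=0$. Only $V=C_l$ remains, and its contribution is a positive multiple of $g_l-g_l'$. So $g_l'=g_l$.

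*Step 3: the columns agree.* Reweight by $I^0$. Then $V$ and $V'$ range over the failure sets avoiding $I^0$. For $j\in J^0$ we have $\theta_j=c_j=c_j'$, so $V'$ avoids $J^0$. Together with Step 1, this gives $C_l'=C_l$ for doubled $l$.

For ordinary $l$, reweight by $I^0\setminus\{l\}$ and restrict attention to the items in $J^0\cup\{l\}$. On these items, $V$ takes exactly the values $\emptyset$ and $C_l$. The set $V'$ takes the value $\emptyset$ and at most one other value, $C_l'$.

Two distinct coordinates of $\theta$ have nonzero covariance exactly when both belong to $C_l$. By (6.1), the same holds for $\theta'$. Since $|C_l|\ge2$, this forces $C_l'=C_l$. ∎

**Proof of Proposition 6.6.** We identify each generator with its attribute and its marker. Put $J_l=C_l\setminus\{l\}$.

*Construction of a competitor.* Suppose that $(W,T)$ exists. Take $c_i=3/4$ and $g_i=1/2$ for all items. Group the two attributes of each target in $T$ together, and put every other attribute in a group of its own. Let the groups be independent. A single attribute is missing with probability $1/2$. In a pair, each of the three patterns with a missing attribute has probability $\varepsilon$. The failure set is the union of the contributions of the groups.

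Keep $c'=c$. Set $g_w'=1/4$ for $w\in W$, and $g_l'=5/8$ for the markers of targets in $T$. Leave the other guessing probabilities unchanged.

In (6.2), a marker $w\in W$ that belongs to $V$ is kept or removed, each with weight $1/2$. A marker of a target in $T$ that belongs to $V$ is kept with weight $2$ and removed with weight $-1$. Nothing else changes. The transformation therefore acts separately on the groups:

* A generator $w\in W$ now contributes $\emptyset$, $J_w$ or $C_w$, each with positive weight.
* A pair $l,h$ now contributes $\emptyset$, $C_l\cup C_h$ or $J_l$, with weights $1-3\varepsilon$, $4\varepsilon$ and $-\varepsilon$. The sets $C_l$ and $C_h$ each receive weight $2\varepsilon-2\varepsilon=0$.

Form $Q'$ by replacing the two columns of each pair by their union, and adding the columns $J_w$ for $w\in W$. It has $k-|T|+|W|\le k$ columns. It is not equivalent to $Q$, since $J_w$ contains no marker.

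For each pair, $J_l$ is a union of sets $J_w$ with $w\in W$. So $\mu'$ vanishes outside $\mathcal U(Q')$.

Let $V'\in\mathcal U(Q')$ contain the markers of exactly $n$ pairs. The terms of $\mu'(V')$ with no negative factor sum to $a\varepsilon^n(1-3\varepsilon)^{|T|-n}$, where $a>0$ does not depend on $\varepsilon$. All other terms are $O(\varepsilon^{n+1})$. For small $\varepsilon$, therefore, $\mu'$ is positive on all of $\mathcal U(Q')$. So $Q$ is not identifiable.

*The converse.* Consider a second representation with $k'\le k$, and let $M$ be as in Theorem 4.1. That theorem gives $|M|\le2k$, so each $\omega$ has an unmoved copy. Choose one such copy for each $\omega$, and identify the chosen items with $\Omega$.

Call $V\cap\Omega$ the *trace* of $V$. By Lemma 6.2, the two representations have the same possible traces, and we may condition on the trace in both. We now count columns of $Q'$.

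*Step 1: the empty trace and the generator traces.* The empty trace forces $V=\emptyset$. Thus $c_i\le c_i'$ for all $i$. Put $B=\{i:c_i<c_i'\}$. By (6.2), the members of $\mathcal U(Q')$ with empty trace are the subsets of $B$. Hence $\{i\}$ is a column of $Q'$ for each $i\in B$.

For a generator $w$, the trace $\Omega_w$ forces $V=C_w$. Thus $g_i'\le g_i$ on $C_w$. By (6.2), the members of $\mathcal U(Q')$ with this trace are exactly the sets $V'$ satisfying
$$C_w\setminus G\subseteq V'\subseteq C_w\cup B .$$
The only smaller trace is empty. It follows that $C_w\setminus G$ is irreducible. So is $(C_w\setminus G)\cup\{j\}$ for each $j\in(C_w\cap G)\setminus B$, since no smaller member contains $j$.

Let $E_0=\bigcup_{w\in\mathcal G}C_w$. This set contains every item except the markers of targets. Each item of $M\cap E_0$ lies in $B$ or in $G\setminus B$. We have thus found $|\mathcal G|+|M\cap E_0|$ distinct columns: one for each generator and one for each item of $M\cap E_0$.

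*Step 2: one column for each target.* Let $l$ be a marker of a target. If $l\in B$, assign to it the column $\{l\}$.

Suppose that $l\notin B$. Given any trace not containing $\Omega_l$, we have $\theta_l=c_l=c_l'$. Hence every member of $\mathcal U(Q')$ containing $l$ has a trace containing $\Omega_l$. Given the trace $\Omega_l$, the mean of $\theta_l$ is less than $c_l'$, so some $V'$ with that trace contains $l$. Every such $V'$ contains a column that contains $l$ and has trace exactly $\Omega_l$. Assign such a column to $l$.

Columns assigned to different targets are distinct. They also differ from the columns counted in Step 1.

*Step 3: two columns for some targets.* Let $W$ be the set of generators whose markers lie in $G$, so $|W|\le|M\cap E_0|$. Let $T$ be the set of targets that are unions of members of $W$.

Take a target outside $T$, with markers $l$ and $h$. Condition on the trace $\Omega_l$, and reweight by the set $S$ of all generator markers. By Step 1, $S\cap G'=\emptyset$, so $V'$ avoids $S$.

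In the first representation, the missing attributes are among $l$, $h$ and the members of $W$. At least one of $l,h$ is missing, since the target is outside $T$. All three such patterns occur. Thus $\theta_l$ and $\theta_h$ have negative covariance, and by (6.1) so do $\theta_l'$ and $\theta_h'$.

Consequently there are $V_l',V_h'\in\mathcal U(Q')$, both with trace $\Omega_l$ and both avoiding $S$, such that
$$V_l'\cap\{l,h\}=\{l\},\qquad V_h'\cap\{l,h\}=\{h\}.$$
Choose the columns assigned to $l$ and $h$ inside these two sets. They are then distinct. Altogether,
$$k\ge k'\ge|\mathcal G|+|M\cap E_0|+2|\mathcal T|-|T|.$$
So $|W|\le|M\cap E_0|\le|T|$. If $T\ne\emptyset$, then $(W,T)$ is the required pair.

*Step 4: the case $T=\emptyset$.* Now $M\cap E_0=\emptyset$, and the counted columns are all the columns of $Q'$. The column found for a generator $w$ is $C_w$ itself.

Let $l,h$ be the markers of a target. The set $V_l'$ contains a column with nonempty trace. This is not a generator column, because $V_l'$ avoids $S$. It is not a column of another target, because targets are incomparable. It is not the column of $h$, because $h\notin V_l'$. So it is the column of $l$, and therefore $l\notin B$. Thus $B=\emptyset$.

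The column of $l$ avoids $S$ and $h$. By Step 2, it also avoids the markers of all other targets. Finally, all copies are unmoved, so by Lemma 6.2 it contains either all or none of the copies of each $\omega$. Its trace is $\Omega_l$, and hence it equals $C_l$. Therefore $Q'\sim Q$. ∎
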